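\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Po}{\mathcal P}
\newcommand{\Ha}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\renewcommand{\O}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
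\newtheorem{corollary}[definition]{Corollary}

\title{Pinched models and N\'eron models of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Raynaud showed that the N\'eron model of a jacobian is the separated quotient of the Picard functor of a regular model of the curve. In higher dimension, semi-factorial models give the N\'eron model only after a group smoothening. We prove that for abelian varieties the smoothening can be avoided: over a strictly henselian excellent discrete valuation ring, every abelian variety has a projective semi-factorial model whose Picard functor yields exactly the N\'eron model of the dual.

Singular models are unavoidable here. In every positive residue characteristic there is an abelian variety for which no regular model has this property. We also construct smooth projective surfaces with good reduction for which no model at all has it.
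\end{abstract}

\tableofcontents

\section*{Introduction}

Let $R$ be an excellent discrete valuation ring with fraction field $K$, residue field $k$ and uniformizer $t$, and put $S=\Spec R$. Let $X$ be a smooth, projective, geometrically connected $K$-scheme with a $K$-point. We write $P=\Pic^0_{X/K,\mathrm{red}}$ for its Picard variety and $\N$ for the N\'eron model of $P$.

The N\'eron mapping property describes the points of $\N$ with values in smooth $S$-schemes. For points with values in a ramified extension of $R$, or in $R[\epsilon]$, one would like a description by line bundles. Given a proper flat model $\X$ of $X$, divide $\Pic_{\X/S}$ by the closure of the unit section, and let $Q(\X)$ be the closure of $P$ in the quotient. Borrowing a term that Overkamp \cite{Ov} uses for curves, we call $\X$ a \emph{N\'eron--Picard model} if $Q(\X)=\N$.

For curves, Raynaud proved that regular models are N\'eron--Picard models (\cite{Ray}; \cite{BLR}, 9.5/4). Orecchia \cite{Or} studied which nodal models have this property. He related it to \emph{semi-factoriality}, that is, to the surjectivity of $\Pic(\X)\to\Pic(X)$, and to the labelled dual graph. Overkamp \cite{Ov} constructed N\'eron--Picard models of seminormal curves.

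In higher dimension, P\'epin \cite{Pe} constructed normal semi-factorial models and recovered $\N$ from their Picard functors. These functors need not be smooth, and his theorem gives $\N$ only after a group smoothening. In residue characteristic zero this step is unnecessary; see also the autoduality theorem of Kass \cite{Ka}. In residue characteristic $p$ it changes the Lie algebra and the points over ramified extensions, so the description by line bundles is lost.

Our main result extends Raynaud's theorem to all abelian varieties, with no assumption on the reduction.

\begin{theorem}[Theorem \ref{main}]\label{A}
Suppose that $X$ is an abelian variety, or that $\N_k$ is affine. Then $X$ has a projective semi-factorial model $\X$ such that $Q(\X)$ is an open subgroup scheme of $\N$ containing every section of $\N$. If $R$ is strictly henselian, then $Q(\X)=\N$.
\end{theorem}

\begin{corollary}[Corollary \ref{points}]
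Let $A$ be an abelian variety over $K$, and $\X$ a model of $A$ given by Theorem \ref{A}. Then $H^1(\X,\O_\X)/\mathrm{torsion}=\Lie\N$. If $R$ is strictly henselian and $T$ is a faithfully flat local $R$-algebra, a point of $A^\vee(T_K)$ lies in $\N(T)$ if and only if the corresponding line bundle extends to $\X_T$.
\end{corollary}

Semi-factorial models are built by blowing-up, which enlarges the Picard functor. We also need to shrink it, and we do so by pinching. The proof has three parts:
\begin{itemize}
\item any curve mapping to the special fibre of a model can be embedded in a blowing-up with the same coherent cohomology, and then pinched along any finite morphism (Proposition \ref{pinch});
\item over the residue field, we find a pinching of curves to which the line bundles parametrized by $\N^0_k$ descend, and to which no other infinitesimal deformation of the trivial bundle descends (Proposition \ref{key});
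\item such a pinching accomplishes at least one step of the group smoothening of $Q(\X)$ (Proposition \ref{step}), so N\'eron's measure for the defect of smoothness bounds the number of pinchings.
\end{itemize}

The models we obtain are in general not normal. Our second result shows that one cannot hope to use regular ones.

\begin{theorem}[Theorem \ref{regular}]\label{B}
Let $R$ be complete, with algebraically closed residue field of characteristic $p>0$. There is an abelian variety $A$ over $K$, of dimension $p^2-1$, such that $Q(\X)$ fails to be smooth for every regular model $\X$ of $A$, and for every model dominating a certain fixed one. The N\'eron model of $A^\vee$ is not a closed subgroup scheme of the N\'eron model of the jacobian of any curve with a $K$-point.
\end{theorem}

The hypothesis on $X$ in Theorem \ref{A} cannot be dropped either.

\begin{theorem}[Theorem \ref{surface}]\label{C}
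Let $R$ be as in Theorem \ref{B}, and suppose that $K$ has characteristic $p$ or contains a primitive $p$-th root of unity. There is a smooth projective surface over $K$, with good reduction, which has no N\'eron--Picard model.
\end{theorem}

We do not know whether the model in Theorem \ref{A} can be chosen normal. When $R$ is not strictly henselian, our construction may miss those components of $\N_k$ that carry no section.

Several of our tools have precedents. Pinching is used to prescribe Picard groups by Brion \cite{Br} and to build models of singular curves by Overkamp \cite{Ov}. The blowing-up of Lemma \ref{blowup} is of the kind used for Macaulayfication \cite{Fa}. Section \ref{s4} is guided by the duality of $1$-motives with unipotent part \cite{La,Ru}. The surface of Theorem \ref{C} comes from the classical construction of non-smooth Picard schemes by Godeaux--Serre varieties, as in \cite{Ray2}.

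\subsection*{Outline}
Section \ref{s1} collects the basic notions. In section \ref{s2} we blow up and pinch a model along a curve. Sections \ref{s3} and \ref{s4} take place over an algebraically closed field and produce the curve. Theorem \ref{A} is proved in section \ref{s5}, and the two counterexamples are in section \ref{s6}.

\section{Preliminaries}\label{s1}

We keep the notation $R,K,k,t,S,X,P,\N$ of the introduction. We denote by $\N^0$ the identity component of $\N$ and by $\kappa$ an algebraic closure of $k$. We fix a complete discrete valuation ring $\overline R\supset R$ with uniformizer $t$ and residue field $\kappa$. A \emph{model} is a proper flat $S$-scheme with generic fibre $X$. Except in section \ref{s6}, a \emph{curve} is any projective scheme of dimension $\leq1$ over a field; it may be non-reduced or disconnected.

\subsection{The separated quotient}

Let $\X$ be a model. Let $E\subset\Pic_{\X/S}$ be the fppf subsheaf generated by the morphisms $Z\to\Pic_{\X/S}$, with $Z$ flat over $S$, which are trivial on $Z_K$. By \cite{Ray}, 4.1.1, the quotient $\Pic_{\X/S}/E$ is a separated group scheme, locally of finite type, with generic fibre $\Pic_{X/K}$.

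\begin{definition}
We let $Q(\X)$ be the schematic closure of $P$ in $\Pic_{\X/S}/E$. We let $O(\X)$ be its local ring at the origin of the special fibre, and $O_\N$ the corresponding local ring of $\N$. Both are subrings of the function field of $P$.
\end{definition}

If $T$ is flat over $S$, a line bundle on $\X_T$ whose generic class lies in $P(T_K)$ defines a morphism $T\to Q(\X)$.

\begin{lemma}\label{T}
There exist a complete noetherian local $\overline R$-algebra $T$ with residue field $\kappa$, a faithfully flat local $R$-homomorphism $O(\X)\to T$, and a line bundle on $\X_T$ which is trivial on the closed fibre and whose class is the induced morphism $\Spec T\to Q(\X)$.
\end{lemma}
\begin{proof}
Over some fppf cover $T_1$ of $\Spec O(\X)$, the tautological point is the class of a line bundle $L_1$. Choose a $\kappa$-point $x$ of $T_1$ over the origin. The class of $L_1$ at $x$ lies in $E(\kappa)$. Hence it is the value, at a $\kappa$-point $z$, of a line bundle $L_2$ on $\X_Z$ with trivial generic class, where $Z$ is flat over $S$. By a limit argument we may take $Z$ of finite type. Let $T$ be the complete local ring of $T_1\times_SZ\times_S\Spec\overline R$ at $(x,z)$, and take $L_1\otimes L_2^{-1}$.
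\end{proof}

\subsection{Extensions and deformations}

Let $G$ be a smooth commutative group scheme over a base, and $Y$ a scheme over that base. An \emph{extension of $G$ over $Y$} means a commutative extension $\E$ of $G_Y$ by $\Gm$. Equivalently, it is a line bundle on $Y\times G$ with an associative and symmetric multiplicative structure in the second variable. A point $z\in G(T)$ gives a line bundle $\E_z$ on $Y\times T$. For example, the Poincar\'e bundle on $X\times P$, rigidified at the given $K$-point, is an extension of $P$ over $X$.

\begin{definition}
An \emph{equipped model} is a projective semi-factorial model $\X$ together with an extension $\E$ of $\N^0$ over $\X$ which extends the Poincar\'e extension.
\end{definition}

An equipped model gives a homomorphism $\N^0\to Q(\X)$, hence a local inclusion $O(\X)\subset O_\N$. The group $\Pic(X)/\N^0(R)$ is finitely generated, because the component group is finite and the N\'eron--Severi group is finitely generated. Fix line bundles $L_1,\dots,L_m$ on $X$ generating it. In the presence of $\E$, a model is semi-factorial as soon as the $L_i$ extend to it.

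Let $Y$ be a $\kappa$-scheme, and $(T,\m)$ an artinian local $\kappa$-algebra with residue field $\kappa$. A \emph{$T$-deformation on $Y$} is a line bundle on $Y_T$ with a trivialization modulo $\m$. Isomorphisms of deformations are required to respect these trivializations. If $\E$ is an extension of $G$ over $Y$ and $z\in G(T)$ reduces to the origin, then $\E_z$ is a $T$-deformation.

\subsection{Pinching}

We use the following results of Ferrand (\cite{Fe}, 2.2, 5.4 and 5.6). Let $Z$ be a closed subscheme of a projective $S$-scheme $Y$, and $q\colon Z\to Z_0$ a finite morphism to a projective $S$-scheme. The pushout $Y_0=Y\sqcup_ZZ_0$ is a proper $S$-scheme, with structure sheaf $\O_Y\times_{\O_Z}\O_{Z_0}$. It contains $Z_0$ as a closed subscheme, and $Y\to Y_0$ is finite and restricts to an isomorphism $Y\setminus Z\to Y_0\setminus Z_0$.

A line bundle on $Y_0$ is the same as a line bundle on $Y$, one on $Z_0$, and an isomorphism of their pullbacks to $Z$. Since the pushout commutes with flat base change, the same holds for extensions and for deformations.

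We call $q$ a \emph{pinching} if moreover $\O_{Z_0}\to q_*\O_Z$ is injective. In that case $Y\to Y_0$ is surjective and $\O_{Y_0}$ is a subsheaf of the direct image of $\O_Y$.

\section{Blowing-up and pinching a model}\label{s2}

In this section $\dim X\geq2$.

\subsection{A blowing-up containing a ruled surface}

\begin{lemma}\label{blowup}
Let $\X$ be a projective model with an ample line bundle $\Ha$, and $a\colon Z\to\X_k$ a $k$-morphism from a curve. There exist an integer $e>0$, a projective model $\pi\colon\X'\to\X$, and a line bundle $\O(1)$ on $\X'$ which is trivial on $X$, such that:
\begin{itemize}
\item[i)] $R\pi_*\O_{\X'}=\O_\X$, and $\X'_k\to\X_k$ has a section;
\item[ii)] $\O(1)\otimes\pi^*\Ha^{e+1}$ is ample;
\item[iii)] for every line bundle $M$ on $Z$, sections $u$ of $M$ and $v$ of $M\otimes a^*\Ha^e$ without common zero define a lift $a'\colon Z\to\X'_k$ of $a$, with $a'^*\O(1)=M$ and with fibre coordinates $(u:v)$.
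\end{itemize}
\end{lemma}
\begin{proof}
The components of $\X_k$ have dimension at least $2$. So for some $d$ there is a section $f$ of $\Ha^d$ with $a^*f=0$ which vanishes at no generic point of $\X_k$. Put $\Theta=V(t,f)$, and let $\widetilde\O$ be the direct image of the structure sheaf of $\X\setminus\Theta$. As $\Theta$ has codimension $\geq2$, the sheaf $\widetilde\O$ lies in the normalization of $\O_\X$, and is therefore coherent. Choose $n\geq1$ such that $t^{n-1}$ and $f^{n-1}$ kill $\widetilde\O/\O_\X$. With $f$ viewed locally as a function, this gives
\begin{equation}\label{deep}
t^n\widetilde\O\subset t\O_\X,\qquad f^n\widetilde\O\subset f\O_\X .
\end{equation}

Put $e=nd$. Let $\PP\to\X$ be the $\PP^1$-bundle of $\O\oplus\Ha^{-e}$, with coordinates $u\in\Gamma(\O(1))$ and $v\in\Gamma(\O(1)\otimes\Ha^e)$. Let $\X'\subset\PP$ be the closure of the section $(u:v)=(t^n:f^n)$ over $\X\setminus\Theta$. It is a model, the section $u$ trivializes $\O(1)$ on $X$, and ii) holds.

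Put $w=f^nu-t^nv$. A homogeneous polynomial in $u,v$ vanishing on $\X'$ is divisible by $w$ over $\X\setminus\Theta$, so it lies in $w\widetilde\O[u,v]$. Conversely, $w\widetilde\O[u,v]\subset\O_\X[u,v]$ by \eqref{deep}. The ideal of $\X'$ is thus isomorphic to $\widetilde\O\otimes\Ha^{-e}\otimes\O(-1)$. This sheaf has vanishing derived direct image on $\X$, so $R\pi_*\O_{\X'}=\O_\X$.

By \eqref{deep} again, the elements of $w\widetilde\O$ vanish on the section $u=0$ of $\PP$ over $\X_k$, and on $\PP\times_\X Z$. This gives the rest of i), and iii).
\end{proof}

\subsection{Pinching an equipped model}

\begin{proposition}\label{pinch}
Let $(\X,\E)$ be an equipped model. Let $a\colon Z\to\X_k$ be a $k$-morphism from a curve, $q\colon Z\to Z_0$ a pinching, and $\E_0$ an extension of $\N^0_k$ over $Z_0$ with $q^*\E_0\cong a^*\E$. There exist an equipped model $(\X^+,\E^+)$ and morphisms of models
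\[
\X\xleftarrow{\ \pi\ }\X'\xrightarrow{\ \nu\ }\X^+
\]
such that:
\begin{itemize}
\item[i)] $R\pi_*\O_{\X'}=\O_\X$, and $\X'_k\to\X_k$ has a section;
\item[ii)] $a$ lifts to a closed immersion $Z\to\X'_k$, and $\X^+=\X'\sqcup_ZZ_0$;
\item[iii)] $\nu^*\E^+\cong\pi^*\E$.
\end{itemize}
\end{proposition}
\begin{proof}
We apply Lemma \ref{blowup} repeatedly, each time replacing $(\X,a)$ by $(\X',a')$. Property i) is stable under composition.

Fix an ample $M_0$ on $Z_0$. Given a line bundle $N$ on $Z$ and a finite subscheme $\zeta\subset Z$, we can take $M=N\otimes q^*M_0^r$ in Lemma \ref{blowup} iii), for a suitable $r$, with $u$ invertible on $\zeta$ and $v/u$ prescribed on $\zeta$. Indeed, choose a section $u_0$ of a positive power of $q^*M_0$, and a section $u_1$ of $N$ tensored with such a power, whose zero sets are finite and miss $\zeta$. Put $u=u_1u_0^j$. The zero set of $u$ does not depend on $j\geq1$, so Serre's vanishing theorem provides $v$ for large $j$.

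Suppose that $a$ is not a closed immersion. Then the fibre over some closed point $y$ contains a finite subscheme $\zeta$ with $\O(\zeta)\neq k(y)$. Trivialize $\Ha$ at $y$ and choose $v/u$ on $\zeta$ outside $k(y)$. The closed subscheme $Z\times_{\X'}Z$ of $Z\times_kZ$ is then strictly smaller than $Z\times_\X Z$. By noetherianity, $a$ becomes a closed immersion after finitely many steps, and its further lifts remain so.

Next, for each $i$, extend $L_i$ to the current model and make one step with $N=a^*L_i^{-1}$. Then $L_i\otimes\O(1)$ extends $L_i$, and its restriction to $Z$ is a pullback from $Z_0$. Finally, make one step with $N=a^*\Ha^{-e-1}$. The resulting model $\X'$ has an ample line bundle whose restriction to $Z$ is a pullback from $Z_0$.

The pushout $\X^+$ is proper with generic fibre $X$, and it is flat because $q$ is a pinching. The extension $\pi^*\E$, the chosen extensions of the $L_i$, and the ample bundle all descend to it. The last of these remains ample, since $\nu$ is finite and surjective.
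\end{proof}

\section{Descent of deformations along pinchings}\label{s3}

All schemes in this section are projective over $\kappa$. We show that relations between isomorphisms of line bundles can be enforced by a single pinching of curves.

\subsection{Restriction to a curve}

\begin{lemma}\label{lefschetz}
Let $F$ be a finite closed subscheme of $\Omega$. There is a curve $\Gamma$, with $F\subset\Gamma\subset\Omega$, having the following property. For every $T$, every $T$-deformation $M$ on $\Omega$, and every trivialization of $M$ on $\Gamma$, there is a trivialization of $M$ on $\Omega$ which agrees with it on $F$.
\end{lemma}
\begin{proof}
Let $I$ be the ideal of $F$, and $\mathcal K^\bullet$ the residual complex of $\Omega$. By Grothendieck duality, the dual of $H^1(\Omega,I)$ is $H^{-1}(\Hom(I,\mathcal K^\bullet))$. It is spanned by finitely many cocycles $I\to\mathcal K^{-1}$. Their images are coherent and supported in dimension $\leq1$, so these cocycles vanish on $JI$ for the ideal $J$ of some curve. By the Artin--Rees lemma they vanish on $I\cap J^n$ for some $n$. Put $\Gamma=V(I\cap J^n)$. Dualizing again, we see that
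\[
H^1(\Omega,I)\longrightarrow H^1(\Gamma,I\O_\Gamma)
\]
is injective.

Deformations with a trivialization on $F$ are classified by $H^1(\Omega,1+I\otimes\m)$. Let $\mathfrak a\subset\m$ be an ideal with $\mathfrak a\m=0$. The map $H^0(I)\otimes\m\to H^0(I)\otimes\m/\mathfrak a$ is surjective, so the sequence
\[
0\to H^1(I)\otimes\mathfrak a\to H^1(1+I\otimes\m)\to H^1(1+I\otimes\m/\mathfrak a)
\]
is exact, on $\Omega$ and likewise on $\Gamma$. By induction on the length of $T$, restriction to $\Gamma$ is injective on $H^1(\Omega,1+I\otimes\m)$. This is the assertion.
\end{proof}

\subsection{Cycles and holonomy}

Let $a,b\colon\Omega\to Y$ be two morphisms. We view a point $r$ of $\Omega$ as an arrow from $a(r)$ to $b(r)$, and write $r^{-1}$ for the reversed arrow.

\begin{definition}
A \emph{cycle} consists of a projective scheme $U$, morphisms $r_i\colon U\to\Omega$ and signs $e_i=\pm1$, indexed by $i\in\Z/n\Z$, such that the end of $r_i^{e_i}$ equals the start of $r_{i+1}^{e_{i+1}}$ as a morphism $U\to Y$.

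Let $L$ be an extension or a deformation on $Y$, and $\tau\colon a^*L\to b^*L$ an isomorphism. The \emph{holonomy} of $\tau$ along the cycle is the composite of the isomorphisms $(r_i^*\tau)^{e_i}$.
\end{definition}

\begin{proposition}\label{holonomy}
Let $\E$ be an extension of a group $G$ over $Y$. Let $\theta\colon a^*\E\to b^*\E$ be an isomorphism with trivial holonomy along finitely many given cycles. There exist a morphism from a curve $c\colon Z\to Y$, a pinching $q\colon Z\to Z_0$, and an extension $\E_0$ over $Z_0$ with $q^*\E_0\cong c^*\E$, having the following property.

If $L$ is a $T$-deformation on $Y$, and $c^*L\cong q^*L_0$ for a $T$-deformation $L_0$ on $Z_0$, then there is an isomorphism $\tau\colon a^*L\to b^*L$ with trivial holonomy along the given cycles.
\end{proposition}
\begin{proof}
For each cycle choose a finite subscheme $U'\subset U$ such that $H^0(U,\O)\to H^0(U',\O)$ is injective. A holonomy $\tau$ is a function on $U_T$, so it is trivial as soon as it is trivial on $U'_T$. Let $F\subset\Omega$ be a finite subscheme through which all the $r_i|_{U'}$ factor, and choose $\Gamma\supset F$ as in Lemma \ref{lefschetz}.

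Take two copies $\Gamma_a$ and $\Gamma_b$ of $\Gamma$, mapping to $Y$ by $a$ and by $b$. An arrow $r\colon U'\to\Gamma$ now has a start in $\Gamma_a$ and an end in $\Gamma_b$, and the other way round for $r^{-1}$. For each cycle and each $i$, attach a copy of $U'\times\PP^1$ to $\Gamma_a\sqcup\Gamma_b$. We glue $U'\times\{0\}$ to the end of $r_i^{e_i}$, and $U'\times\{\infty\}$ to the start of $r_{i+1}^{e_{i+1}}$. The result is a curve $Z_1$, with a morphism to $Y$ that is constant in the $\PP^1$-directions.

Let $Z_1\to Z_0$ be the pinching which identifies $\Gamma_a$ with $\Gamma_b$. The isomorphism $\theta|_\Gamma$ descends the pullback of $\E$ on $Z_1$ to an extension $\E_0$ over $Z_0$.

In $Z_0$, the $n$ copies of $U'\times\PP^1$ belonging to a cycle close up. They define a finite morphism $U'\times N_n\to Z_0$, where $N_n$ is the $n$-gon of projective lines. The pullback of $\E_0$ along it is constant on each side, and is glued at the vertices by the $(r_i^*\theta)^{e_i}$. As $\theta$ has trivial holonomy, this pullback comes from $U'$.

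Now put
\[
Z=Z_1\sqcup\coprod_{\text{cycles}}U'\times N_n,
\]
with its morphism $q$ to $Z_0$. Map $U'\times N_n$ to $Y$ through $U'$, by the starting point of the cycle. This defines $c$, and $q^*\E_0\cong c^*\E$.

Suppose that $c^*L\cong q^*L_0$. Restricted to $Z_1$, this isomorphism gives $\tau_\Gamma\colon a^*L|_\Gamma\to b^*L|_\Gamma$. Restricted to $U'\times N_n$, it shows that the pullback of $L_0$ comes from $U'$. This means that $\tau_\Gamma$ has trivial holonomy on $U'$. Lemma \ref{lefschetz}, applied to $a^*L^{-1}\otimes b^*L$, gives an isomorphism $\tau$ on $\Omega$ which agrees with $\tau_\Gamma$ on $F$. Its holonomies are trivial.
\end{proof}

\section{Extensions of algebraic groups}\label{s4}

In this section $\kappa$ has characteristic $p>0$, and $G$ is a smooth connected commutative algebraic group over $\kappa$. We write its Chevalley decomposition as
\[
0\to H\to G\xrightarrow{\ \rho\ }B\to0,
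\]
with $H$ smooth, connected and affine, and $B$ an abelian variety. We put $C=B^\vee$.

\subsection{Splittings over the affine part}

Extensions of $B$ over a scheme $U$ have no non-trivial automorphisms and are classified by $C(U)$. For $x\in C(U)$, let $\Po_x$ be the pullback to $G$ of the corresponding extension. To give a splitting of an extension $\E$ of $G$ over the subgroup $H$ is to give a point $x$ and an isomorphism $\E\cong\Po_x$.

Two splittings differ by a character $\chi\colon H_U\to\Gm$. So there is a homomorphism $\partial$ from characters to $C(U)$, and there are isomorphisms
\[
\theta_\chi\colon\Po_x\to\Po_{x+\partial\chi},\qquad\theta_\chi\theta_{\chi'}=\theta_{\chi\chi'}.
\]
Every isomorphism $\Po_x\to\Po_{x'}$ is $\theta_\chi$ for a unique $\chi$. At a point $z$ of $H$ the bundles $\Po_x$ are canonically trivial, and we fix signs so that $\theta_\chi$ acts there by $\chi(z)$.

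The characteristic enters through a result of Rosengarten (\cite{Ro}, Proposition 2.2.17): \emph{an extension by $\Gm$ of an affine commutative group scheme of finite type over a field of characteristic $p>0$ splits fppf-locally on the base.}

\begin{definition}
An extension $\E$ of $G$ over a projective $\kappa$-scheme $Y$ is \emph{full} if there exist a $\kappa$-scheme $V$ of finite type, a morphism $j\colon V\to Y$, and a faithfully flat morphism $\psi\colon V\to C$, such that $j^*\E\cong\Po_\psi$.
\end{definition}

\begin{lemma}\label{W}
Let $\E$ be full. There exist a finite morphism $y\colon W\to Y$, a morphism $x\colon W\to C$, and an isomorphism $y^*\E\cong\Po_x$, such that both $y$ and $x$ have sections fppf-locally.
\end{lemma}
\begin{proof}
Let $U$ be the disjoint union of a finite affine open cover of $V$ and of an affine fppf cover of $Y$ over which $\E|_H$ splits. Then $g\colon U\to Y$ is affine, and $\E|_H$ has a splitting $s$ over $U$, which on the first part is the given one.

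Let $\mathcal F$ be the direct image on $Y$ of the line bundle $\E|_{Y\times H}$. The multiplicative structure makes $\mathcal F$ a quasi-coherent coalgebra. Splittings are its group-like sections, that is, those with $\Delta s=s\otimes s$ and counit $1$. The module $\mathcal F$ is fppf-locally free, so its sections over an affine open form a projective module (\cite{St}, Tag 05A9).

View $s$ as a section of $\mathcal F\otimes g_*\O_U$. Let $\mathcal W\subset g_*\O_U$ be the submodule generated by the $\varphi(s)$, where $\varphi$ runs over the local linear forms on $\mathcal F$. Locally $\mathcal F$ is a direct summand of a free module, and $\mathcal W$ is generated by the finitely many non-zero coordinates of $s$. Hence $\mathcal W$ is coherent, and $s$ lies in $\mathcal F\otimes\mathcal W$.

The module $\mathcal W$ contains $1$. It is a subalgebra, since $\varphi(s)\varphi'(s)=(\varphi\otimes\varphi')(\Delta s)$. As $\mathcal F$ is flat, $s$ is group-like already over $W=\Spec\mathcal W$. This gives $x$ and the isomorphism. The morphism $U\to W$ provides the local sections of $y$ and of $x$.
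\end{proof}

\subsection{A pinching that singles out the group}

\begin{proposition}\label{key}
Let $\E$ be a full extension of $G$ over $Y$. There exist a morphism from a curve $c\colon Z\to Y$, a pinching $q\colon Z\to Z_0$, and an extension $\E_0$ over $Z_0$ with $q^*\E_0\cong c^*\E$, having the following property.

If $L$ is a $T$-deformation on $Y$ and $c^*L$ is the pullback of a $T$-deformation on $Z_0$, then $L\cong\E_z$ for some $z\in G(T)$ reducing to the origin.
\end{proposition}
\begin{proof}
Take $W$ as in Lemma \ref{W}. The two splittings over $W\times_YW$ differ by a character $\chi_0$.

Characters of $H$ are group-like elements of the Hopf algebra $\O(H)$. Choose a finite-dimensional subcoalgebra $\mathcal C\subset\O(H)$ which contains $1$, generates $\O(H)$ as an algebra, and contains the coefficients of $\chi_0$. The powers $\mathcal C^n$ are subcoalgebras. The finite scheme $\Sigma_n=\Spec(\mathcal C^n)^*$ represents the characters with coefficients in $\mathcal C^n$. Choose $d\geq1$ such that the kernel of $\operatorname{Sym}\mathcal C\to\O(H)$ is generated by polynomials of degree $\leq d$.

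Consider the projective scheme
\[
\Omega=\{(w,w',\chi)\in W\times W\times\Sigma_d\ :\ x(w')=x(w)+\partial\chi\},
\]
mapping to $Y$ by $a=y(w)$ and $b=y(w')$. The $\theta_\chi$ define an isomorphism $\theta\colon a^*\E\to b^*\E$. It satisfies the following two relations, which we write for an arbitrary $\tau$:
\begin{align}
\tau(w',w'',\chi')\,\tau(w,w',\chi)&=\tau(w,w'',\chi\chi')
&&\text{whenever }\chi\chi'\in\Sigma_d,\label{r1}\\
\tau(w,w',\chi_0(w,w'))&=\mathrm{id}
&&\text{for }(w,w')\in W\times_YW.\label{r2}
\end{align}
Each of them says that the holonomy along a cycle is trivial. Let $c$, $q$ and $\E_0$ be given by Proposition \ref{holonomy}. For $L$ as in the statement we obtain $\tau\colon a^*L\to b^*L$ satisfying \eqref{r1} and \eqref{r2}. For $z\in G(T)$ reducing to the origin, the pair $(\E_z,\theta_z)$ satisfies the same relations, so we are free to divide $(L,\tau)$ by it. We do this twice.

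\emph{The abelian part.} The locus $\chi=1$ in $\Omega$ is $W\times_CW$. By \eqref{r1}, the restriction of $\tau$ to it is a descent datum on $y^*L$ for $x\colon W\to C$. It is effective, since $x$ has sections fppf-locally. So $y^*L\cong x^*L_C$ for a $T$-deformation $L_C$ on $C$.

By biduality, $L_C$ corresponds to a point of $B(T)$ reducing to the origin. As $\rho$ is smooth, this point lifts to some $z\in G(T)$ reducing to the origin. After dividing by $(\E_z,\theta_z)$ we may assume that $L_C$ is trivial. Then $y^*L$ is trivialized, and $\tau$ is a function on $\Omega_T$ which equals $1$ where $\chi=1$.

\emph{The affine part.} The morphism $\Omega\to C\times\Sigma_d$ given by $(x(w),\chi)$ has sections fppf-locally. By \eqref{r1}, the function $\tau$ takes the same value at any two points with the same image, so it descends to $(C\times\Sigma_d)_T$. Since $H^0(C,\O)=\kappa$, it is a function $f$ on $(\Sigma_d)_T$. In other words, it is a linear map $f\colon\mathcal C^d\to T$. It sends $1$ to $1$ and is congruent to the counit modulo $\m$.

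For $2\leq n\leq d$, apply \eqref{r1} to the universal characters on $\Sigma_1\times\Sigma_{n-1}$. We find that $f(hh')=f(h)f(h')$ for $h\in\mathcal C$ and $h'\in\mathcal C^{n-1}$. By the choice of $d$, the restriction $f|_{\mathcal C}$ extends to an algebra homomorphism $\O(H)\to T$. This is a point $z'\in H(T)$, reducing to the origin, with $f(\chi)=\chi(z')$ on $\Sigma_1$. After dividing by $(\E_{z'},\theta_{z'})$ we have $\tau=1$ over $\Sigma_1$.

The character $\chi_0$ lies in $\Sigma_1$. So \eqref{r2} now says that the two pullbacks to $W\times_YW$ of the trivialization of $y^*L$ coincide. Since $y$ has sections fppf-locally, the trivialization descends to $Y$. The original $L$ is therefore isomorphic to $\E_{z+z'}$.
\end{proof}

\section{N\'eron--Picard models of abelian varieties}\label{s5}

We apply section \ref{s4} to $G=\N^0_\kappa$. If $k$ has positive characteristic, we call an equipped model $(\X,\E)$ \emph{full} when $\E$ is full over $\X_\kappa$.

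\subsection{The first model}

We use P\'epin's extension theorem (\cite{Pe}, Th\'eor\`eme 2.1). \emph{Let $M\to Y$ be a smooth morphism of finite type between noetherian schemes, and $U\subset Y$ a schematically dense open. After a blowing-up of $Y$ with centre outside $U$, a given line bundle on $M_U$ extends to a line bundle on $M$.}

\begin{lemma}\label{first}
There is an equipped model of $X$. If $k$ has positive characteristic, and $X$ is an abelian variety or $\N_k$ is affine, it can be chosen full.
\end{lemma}
\begin{proof}
If $X$ is an abelian variety, let $\mathcal U$ be the identity component of its N\'eron model; otherwise put $\mathcal U=X$. Then $\mathcal U$ is regular and quasi-projective over $S$. So the $L_i$ extend to $\mathcal U$, and the Poincar\'e bundle extends to $\mathcal U\times_S\N^0$. Apply P\'epin's theorem to a projective closure of $\mathcal U$, and normalize. We obtain a normal projective model $\X\supset\mathcal U$ to which the $L_i$ extend, and a line bundle $\E$ on $\X\times_S\N^0$ extending the Poincar\'e bundle. We may assume that $\E$ is trivialized along the zero section of $\N^0$.

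The multiplicative structure on the generic fibre is a rational section of a line bundle on the normal scheme $\X\times_S\N^0\times_S\N^0$. Its divisor is a combination of the divisors $D\times\N^0_k\times\N^0_k$, where $D$ runs over the components of $\X_k$. Restricting to the zero section shows that all the coefficients vanish. So the multiplicative structure extends, and it is associative and symmetric by flatness. Thus $(\X,\E)$ is equipped.

If $\N_k$ is affine, then $C$ is a point, and we take for $V$ any $\kappa$-point of $\X$.

Suppose that $X$ is an abelian variety. Choose an ample line bundle $\mathcal M$ on $\N^0$. The polarization $P\to X$ attached to $\mathcal M_K$ extends to $j\colon\N^0\to\mathcal U\subset\X$. On $\N^0\times_S\N^0$, the line bundles $j^*\E$ and
\[
\Lambda(\mathcal M)=(\mathrm{sum})^*\mathcal M\otimes\mathrm{pr}_1^*\mathcal M^{-1}\otimes\mathrm{pr}_2^*\mathcal M^{-1}
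\]
agree on the generic fibre. They agree everywhere, because this scheme is regular with integral special fibre.

The morphism $\rho\colon G\to B$ is a Zariski-locally trivial fibration, whose fibre $H$ is a product of copies of $\mathbb A^1$ and $\Gm$. Hence $\mathcal M_\kappa=\rho^*M$ for a line bundle $M$ on $B$. Let $\phi_M\colon B\to C$ be the associated homomorphism, and put $\psi=\phi_M\circ\rho$. Then $j^*\E$ and $\Po_\psi$ are isomorphic as line bundles on $G\times G$; normalize the isomorphism along $G\times\{0\}$. The two multiplicative structures then differ by a unit $\gamma$ on $G^3$ with $\gamma(v,0,g)=\gamma(v,g,0)=1$. By Rosenlicht's lemma, $\gamma$ is a product of units on the three factors, so $\gamma=1$.

It remains to see that $\psi$ is faithfully flat, that is, that $\phi_M$ is an isogeny. Suppose that its kernel contains an abelian subvariety $B_1\neq0$. The $\Gm$-torsor of $M|_{B_1}$ is then an algebraic group, and so is its pullback to $\rho^{-1}(B_1)$. This pullback is the torsor of an ample line bundle, hence quasi-affine. A quasi-affine algebraic group is affine, and cannot have $B_1$ as a quotient. This is a contradiction.
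\end{proof}

\subsection{One step of the smoothening}

\begin{proposition}\label{step}
Suppose that $\dim X\geq2$ and that $k$ has positive characteristic. For every full equipped model $\X$ there is a full equipped model $\X^+$ such that $O(\X^+)$ contains $O(\X)$, and contains $g/t$ for every $g\in O(\X)\cap tO_\N$.
\end{proposition}
\begin{proof}
Apply Proposition \ref{key} to $Y=\X_\kappa$. The resulting data are defined over a finite extension of $k$. We regard them as data over $k$ and apply Proposition \ref{pinch}, obtaining $\pi\colon\X'\to\X$ and $\nu\colon\X'\to\X^+$. The section of $\X'_k\to\X_k$, followed by $\nu$, is a morphism $\X_k\to\X^+_k$ which pulls $\E^+$ back to $\E$. Hence $\X^+$ is full.

Take $(T,\m)$ and a line bundle $L^+$ on $\X^+_T$ as in Lemma \ref{T}, for the model $\X^+$. Since $R\pi_*\O_{\X'}=\O_\X$ and both models are flat, we have $H^i(\X_\kappa,\O)=H^i(\X'_\kappa,\O)$ for all $i$. So for each $n$, pullback is an equivalence between deformations of the trivial bundle over $T/\m^n$ on $\X$ and on $\X'$. By Grothendieck's existence theorem, $\nu^*L^+\cong\pi^*L$ for a line bundle $L$ on $\X_T$ which is trivial on the closed fibre.

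The bundle $L$ defines a local homomorphism $\lambda\colon O(\X)\to T$. It induces the same morphism $\Spec T_K\to P$ as the structure map $O(\X^+)\to T$.

Put $T_n=T/(t,\m^n)$, an artinian local $\kappa$-algebra. Over $T_n$, the pullback of $L$ to $Z$ comes from the restriction of $L^+$ to $Z_0$. By Proposition \ref{key}, $L$ is isomorphic over $T_n$ to $\E_z$, for some $z\in G(T_n)$ reducing to the origin. So $O(\X)\to T_n$ factors through $O_\N/tO_\N$. Therefore $\lambda$ sends $O(\X)\cap tO_\N$ into $\bigcap_n(tT+\m^n)=tT$.

Let $g\in O(\X)$, and write $g=g_1/g_2$ with $g_1,g_2\in O(\X^+)$. The equality $g_1=g_2\lambda(g)$ holds in $T_K$, hence in $T$. By faithful flatness,
\[
g_1\in g_2T\cap O(\X^+)=g_2O(\X^+),
\]
so $g\in O(\X^+)$. If moreover $g\in tO_\N$, then $g_1\in tg_2T$, and in the same way $g/t\in O(\X^+)$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
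Suppose that $X$ is an abelian variety, or that $\N_k$ is affine. Then $X$ has a projective semi-factorial model $\X$ such that $Q(\X)$ is an open subgroup scheme of $\N$ containing every section of $\N$. If $R$ is strictly henselian, then $Q(\X)=\N$.
\end{theorem}
\begin{proof}
If $\dim X=1$, a regular model works by Raynaud's theorem (\cite{BLR}, 9.5/4). Let $\dim X\geq2$.

It is enough to find an equipped model for which $Q(\X)$ is smooth. Indeed, the N\'eron mapping property then gives a homomorphism $Q(\X)\to\N$. Together with $\N^0\to Q(\X)$, it shows that the two groups have the same local ring at the origin. So $Q(\X)\to\N$ is \'etale, separated and birational, hence an open immersion. Its image contains $\N(R)$ by semi-factoriality. If $R$ is strictly henselian, every component of $\N_k$ meets a section, and the image is all of $\N$.

If $k$ has characteristic zero, $Q(\X)$ is always smooth, by Cartier's theorem. Otherwise, Lemma \ref{first} and Proposition \ref{step} give a sequence of full equipped models $\X_0$, $\X_1=\X_0^+$, $\X_2=\X_1^+,\dots$

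We compare it with the group smoothening of $D_0=Q(\X_0)$. Let $F_i$ be the reduced closure in $(D_i)_k$ of the reductions of the $R^{sh}$-points of $D_i$, and let $D_{i+1}$ be the dilatation of $D_i$ along $F_i$. By \cite{BLR}, 7.1/4, each $F_i$ is a subgroup scheme, and each dilatation lowers N\'eron's measure for the defect of smoothness along the unit section, as long as it is positive. So for large $i$ the group $D_i$ is smooth along the unit section.

The homomorphism $\N^0\to D_0$ lifts to every $D_i$. Hence the local ring $O_i$ of $D_i$ at the origin is dominated by $O_\N$. For large $i$, the N\'eron mapping property gives $O_i=O_\N$.

The subgroup $\N^0(R^{sh})$ has finite index in $D_i(R^{sh})$, so the identity component of $F_i$ is the image of $\N^0_k$. The ideal of $F_i$ in $O_i$ is therefore $O_i\cap tO_\N$. It follows that $O_{i+1}$ is the localization of
\[
O_i\big[\,g/t\ :\ g\in O_i\cap tO_\N\,\big]
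\]
at the prime lying under the maximal ideal of $O_\N$. By Proposition \ref{step} and induction, $O_i\subset O(\X_i)\subset O_\N$ for all $i$. Thus $O(\X_i)=O_\N$ for large $i$. The flat group scheme $Q(\X_i)$ is then smooth at the origin, hence smooth.
\end{proof}

\begin{corollary}\label{points}
Let $X=A$ be an abelian variety, and $\X$ the model constructed in Theorem \ref{main}.
\begin{itemize}
\item[i)] The image of $H^1(\X,\O_\X)$ in $H^1(A,\O_A)=\Lie A^\vee$ is $\Lie\N$.
\item[ii)] Let $R$ be strictly henselian, and $T$ a faithfully flat local $R$-algebra. A point $y\in A^\vee(T_K)$ lies in $\N(T)$ if and only if the corresponding line bundle on $A\times_KT_K$ extends to $\X_T$.
\end{itemize}
\end{corollary}
\begin{proof}
For flat $T$, a line bundle on $\X_T$ with generic class $y\in A^\vee(T_K)$ defines a $T$-point of $Q(\X)\subset\N$ extending $y$. Conversely, a point $z\in\N^0(T)$ is represented by $\E_z$. (In dimension one, use instead the rigidified universal bundle over $\Pic^0_{\X/S}=\N^0$.) Taking $T=R[\epsilon]$ gives i). In the situation of ii) we have $\N(T)=\N(R)+\N^0(T)$, and points of $\N(R)$ are represented by line bundles by semi-factoriality.
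\end{proof}

\begin{remark}
An abelian variety over the function field of an excellent Dedekind scheme, for instance over a number field, has good reduction at all but finitely many closed points. We may glue the models of Theorem \ref{main} at these points to the abelian scheme elsewhere. This gives a global proper flat model whose Picard functor yields the identity component of the N\'eron model of the dual at every closed point.
\end{remark}

\section{Two counterexamples}\label{s6}

In this section $R$ is complete, and $k$ is algebraically closed of characteristic $p>0$. Curves are smooth, projective and geometrically connected.

Both examples rest on the same remark. An \'etale $\Z/p\Z$-torsor over a model $\X$ defines a homomorphism $\mu_p\to\Pic_{\X/S}$. If its generic fibre lands in $P$, we obtain a homomorphism $\mu_p\to Q(\X)$ over $S$.

\subsection{Regular models do not suffice}

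\begin{theorem}\label{regular}
There exist an abelian variety $A$ over $K$, of dimension $p^2-1$, and a model $\X_0$ of $A$, such that:
\begin{itemize}
\item[i)] if a model $\X$ of $A$ is regular, or dominates $\X_0$, then $Q(\X)$ is not smooth;
\item[ii)] the N\'eron model $\N$ of $A^\vee$ is not a closed subgroup scheme of the N\'eron model of the jacobian of any curve with a $K$-point.
\end{itemize}
\end{theorem}
\begin{proof}
The group $H^1(K,\Z/p\Z)$ is infinite, so there is a Galois extension $K'/K$ with group $\Delta=(\Z/p\Z)^2$. Let $N\in\Z[\Delta]$ be the sum of the elements of $\Delta$, and put $J=\Z[\Delta]/\Z N$. Let $E$ be a Tate curve over $K$, with parameter $\lambda$, and put $A=(\Res_{K'/K}E_{K'})/E$. Analytically,
\[
A=(\Gm\otimes J)/(\lambda\otimes J).
\]
The augmentation induces an invariant surjection $\varepsilon\colon J\to\Z/p\Z$. Dividing by $\lambda\otimes\ker\varepsilon$ instead, we obtain an isogeny $h\colon A'\to A$ which is a $\Z/p\Z$-torsor. It corresponds to an embedding $\iota\colon\mu_p\to A^\vee$.

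\emph{The embedding $\iota$ does not extend to a homomorphism $\mu_p\to\N$.} Since $J^\Delta=0$, the $\ell$-adic Tate module of $A^\vee$ has no inertia invariants for $\ell\neq p$. Hence $\N^0_k$ is unipotent, and any homomorphism $\mu_p\to\N$ is trivial modulo $t$. If it is trivial modulo $t^n$, then modulo $t^{n+1}$ it is given by a homomorphism from $\mu_{p,k}$ to a vector group, and so is trivial. It is therefore trivial over $R$.

\emph{The torsor $h$ splits at every point of $A$ with values in a complete valued extension $F$ of $K$.} By the uniformization, such a point has a class in $H^1(F,J)$, and the class of the fibre of $h$ is its image under $\varepsilon$. The former is represented by a cocycle on a subgroup of $\Delta$. Lift its value at $g$ to $\xi\in\Z[\Delta]$. As $g^p=1$, we have
\[
(1+g+\dots+g^{p-1})\,\xi=nN
\]
for some $n\in\Z$. Taking augmentations shows that $\xi$ has augmentation $np$. So $\varepsilon$ kills the cocycle.

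In particular $h$ is unramified along every component of the special fibre of a regular model. By purity of the branch locus, it extends to an \'etale torsor over that model.

Moreover, $h$ splits on a neighbourhood of each point of the Berkovich space of $A$ (\cite{Be}, 3.4.1), hence on each member of a finite affinoid cover. By Raynaud's theory of formal models \cite{BL}, there is a normal projective model $\X_0$ whose formal completion has an affine open cover refining this cover. Normalization commutes with completion, so the normalization of $\X_0$ in $A'$ is an \'etale torsor over $\X_0$.

For $\X$ as in i), it follows that $\iota$ extends to $\mu_p\to Q(\X)$. If $Q(\X)$ were smooth, it would map to $\N$, and we have excluded this.

For ii), suppose that $\N$ is a closed subgroup scheme of the N\'eron model $\mathcal J$ of the jacobian of a curve $\Gamma$ with a $K$-point. The embedding of $A^\vee$ is induced by a morphism $\Gamma\to A$. As above, the pullback of $h$ extends to an \'etale torsor over a regular model of $\Gamma$. By Raynaud's theorem it defines $\mu_p\to\mathcal J$. This homomorphism extends $\iota$, so it factors through the closure $\N$ of $A^\vee$. This is again impossible.
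\end{proof}

\subsection{A surface without N\'eron--Picard model}

\begin{theorem}\label{surface}
Suppose that $K$ has characteristic $p$ or contains a primitive $p$-th root of unity. There is a smooth projective $S$-scheme $\X$, of relative dimension $2$, such that $X=\X_K$ has no N\'eron--Picard model.
\end{theorem}
\begin{proof}
\emph{Construction.} There is an elliptic curve $E$ over $S$ with a section which has order $p$ on the generic fibre and reduces to the origin. In mixed characteristic, take any $E$ with ordinary reduction. In characteristic $p$, use the completed local ring of an Igusa curve at a supersingular point (\cite{KM}, 12.6.1).

Put $\A'=E^5$, and let $\Z/p\Z$ act on it by translation by this section in the first factor. Let $\mathcal G\subset\A'$ be the finite flat subgroup generated by the section, and put $\A=\A'/\mathcal G$. The torsor $\A'_K\to\A_K$ corresponds to an embedding $\iota\colon\mu_p\to\A_K^\vee$. It does not extend to $\mu_p\to\A^\vee$. Indeed, an extension would be Cartier dual to a non-trivial homomorphism from the connected group $\mathcal G$ to $\Z/p\Z$.

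Let $\mathcal V$ be a Godeaux--Serre variety over $S$: a smooth complete intersection, of relative dimension $m\geq2$, with a free action of $\Z/p\Z$ (see \cite{Ray2}). The quotient
\[
\mathcal Z=(\A'\times_S\mathcal V)/(\Z/p\Z)
\]
is smooth and projective. It has a morphism $\alpha\colon\mathcal Z\to\A$, with fibres of dimension $m$, and $\alpha_K$ is an Albanese morphism. The \'etale torsor $\A'\times_S\mathcal V\to\mathcal Z$ extends the pullback of $\A'_K\to\A_K$.

Let $\X\subset\mathcal Z$ be the intersection of $m+3$ hypersurfaces of large degree whose reductions are general. It is smooth, and $P=\A_K^\vee$ by the Grothendieck--Lefschetz theorem. So $\N=\A^\vee$. We denote by $c$ the restriction of the torsor to $\X$.

Up to twelve distinct points of $\mathcal Z_k$ impose independent conditions on the hypersurfaces. Pairs of points with the same image under $\alpha$ form a family of dimension $5+2m<2(m+3)$, so $\alpha$ is injective on $\X(k)$. Sextuples of pairs $(x_i,x_i')$, with $\alpha(x_i)-\alpha(x_i')$ independent of $i$, form a family of dimension $5+6(5+2m)<12(m+3)$. So $\X_k$ contains no such sextuple made of twelve distinct points. We deduce:
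\begin{itemize}
\item[$(*)$] if two morphisms from a curve to $\X_k$ differ by a constant after composition with $\alpha$, then they are equal, or both are constant.
\end{itemize}

\emph{Comparison with another model.} Suppose that $\Y$ is a model with $Q(\Y)=\A^\vee$. Choose a normal projective model $\Y'$ with morphisms $\pi\colon\Y'\to\Y$ and $r\colon\Y'\to\X$. Let $a,b\colon\Gamma\to\Y'_k$ be two morphisms from a curve, with $\pi a=\pi b$. We claim that $\alpha ra-\alpha rb$ is constant.

Take $T$ and $L$ as in Lemma \ref{T}, for the model $\Y$. Let $\Po$ be the line bundle on $\A_T$ given by $\Spec T\to\A^\vee$. The line bundle
\[
M=\pi^*L\otimes(\alpha r)^*\Po^{-1}
\]
on $\Y'_T$ has trivial generic class. It is trivial on the closed fibre, hence numerically trivial on all fibres.

By faithful flatness, there is a complete discrete valuation ring $T'$ over $T$, flat over $R$, whose closed point $\eta$ lies over the generic point of $\A_k^\vee$. On the normalization of $\Y'_{T'}$, the bundle $M$ is given by a numerically trivial vertical divisor. By Zariski's lemma this divisor is a rational multiple of the special fibre, so $M$ is torsion there.

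It follows that $a^*M$ and $b^*M$ are torsion on $\Gamma_\eta$. Since $\pi a=\pi b$, the bundle $(\alpha ra-\alpha rb)^*\Po_\eta$ is torsion as well. The homomorphism $\A_k^\vee\to\Pic^0_{\Gamma/k}$ induced by $\alpha ra-\alpha rb$ thus sends the generic point to a torsion point. So it is zero, which proves the claim.

\emph{Descent of the torsor.} By the claim and $(*)$, every irreducible component of $\Y'_k\times_{\Y_k}\Y'_k$ maps either into the diagonal of $\X_k\times\X_k$, or to a single point outside it. Trivialize $c$ at the finitely many points of $\X_k$ that occur as coordinates of these points. Use these trivializations on the components of the second kind, and the identity on the others. This defines a descent datum on $r^*c$ for $\Y'_k\to\Y_k$.

Descent of finite \'etale covers along proper surjections is effective (\cite{SGA1}, IX, 4.12). Moreover, a proper $S$-scheme and its special fibre have the same finite \'etale covers. We obtain an \'etale $\Z/p\Z$-torsor over $\Y$ whose pullback to $\Y'$ is $r^*c$. It extends $c_K$, and so defines a homomorphism $\mu_p\to Q(\Y)=\A^\vee$ extending $\iota$. This is a contradiction.
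\end{proof}

\begin{thebibliography}{99}
\bibitem{Be} V. Berkovich, \'Etale cohomology for non-Archimedean analytic spaces, \emph{Publ. Math. IH\'ES} 78 (1993).
\bibitem{BL} S. Bosch and W. L\"utkebohmert, Formal and rigid geometry I, \emph{Math. Ann.} 295 (1993).
\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.
\bibitem{Br} M. Brion, Which algebraic groups are Picard varieties?, \emph{Sci. China Math.} 58 (2015).
\bibitem{Fa} G. Faltings, \"Uber Macaulayfizierung, \emph{Math. Ann.} 238 (1978).
\bibitem{Fe} D. Ferrand, Conducteur, descente et pincement, \emph{Bull. Soc. Math. France} 131 (2003).
\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental} (SGA 1), Lecture Notes in Math. 224, Springer, 1971.
\bibitem{Ka} J. L. Kass, Autoduality holds for a degenerating abelian variety, arXiv:1507.07963.
\bibitem{KM} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Princeton University Press, 1985.
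\bibitem{La} G. Laumon, Transformation de Fourier g\'en\'eralis\'ee, preprint, 1996.
\bibitem{Or} G. Orecchia, Semi-factorial nodal curves and N\'eron models of jacobians, arXiv:1602.03700.
\bibitem{Ov} O. Overkamp, On Jacobians of geometrically reduced curves and their N\'eron models, arXiv:2110.00545.
\bibitem{Pe} C. P\'epin, Mod\`eles semi-factoriels et mod\`eles de N\'eron, \emph{Math. Ann.} 355 (2013). Cited with the numbering of arXiv:1103.0565.
\bibitem{Ray} M. Raynaud, Sp\'ecialisation du foncteur de Picard, \emph{Publ. Math. IH\'ES} 38 (1970), 27--76.
\bibitem{Ray2} M. Raynaud, ``$p$-torsion'' du sch\'ema de Picard, \emph{Ast\'erisque} 64 (1979).
\bibitem{Ro} Z. Rosengarten, Tate duality in positive dimension over function fields, \emph{Mem. Amer. Math. Soc.} (2023). The result cited is Proposition 2.2.16 in arXiv:1805.00522.
\bibitem{Ru} H. Russell, Albanese varieties with modulus over a perfect field, \emph{Algebra Number Theory} 7 (2013).
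\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project}.
\end{thebibliography}

\end{document}
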